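\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\g{\mathfrak{g}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[One generator for Einstein-Weyl invariants]{One generator for the differential invariants of Einstein-Weyl structures in 3D: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentzian Einstein-Weyl structures in dimension three are locally described by the modified Manakov-Santini system. Kruglikov and Schneider showed that the rational differential invariants of its symmetry algebra are generated by one second-order invariant and three invariant derivations. We give an elementary proof, carried out entirely by hand. An explicit set of jet coordinates is algebraically independent over all invariants, and it generates all rational functions over the subfield in question. The two fields therefore coincide. The same argument gives the Poincar\'e function.
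\end{abstract}

\maketitle

\section*{Introduction}

Let $[g]$ be a conformal class on a manifold $M$, and let $\nabla$ be a torsion-free connection with $\nabla g=\omega\otimes g$ for a one-form $\omega$. The pair is called Einstein-Weyl when the symmetric part of the Ricci tensor of $\nabla$ is proportional to $g$. In dimension three and Lorentzian signature, Dunajski, Ferapontov and Kruglikov \cite{DFK} brought such structures to the local form
\begin{equation}\label{shape}
\begin{aligned}
g&=4\,dt\,(dx-v\,dt)-(dy-u\,dt)^2,\\
\omega&=(uu_x+2u_y+4v_x)\,dt-u_x\,dy,
\end{aligned}
\end{equation}
where $u,v$ solve a modification $\E$ of the Manakov-Santini system \cite{MS}.

Kruglikov and Schneider \cite{KS} found the symmetry algebra $\g$ of $\E$. Their main result \cite[Theorem 4]{KS} states that one invariant $I_2$ and three derivations $\nabla_1,\nabla_2,\nabla_3$ generate the field of rational differential invariants of $\g$. They work in the framework of the global Lie-Tresse theorem \cite{KL}, count invariants through orbit dimensions with the help of Maple, rewrite \eqref{shape} in an invariant coframe, and express the other second-order invariants by identities among third-order ones.

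Our aim is to prove this theorem directly. Let $\F$ be the field of rational functions on $\E$, $\A$ the field of invariants, and $\K\subset\A$ the field generated by $I_2$ and its invariant derivatives. We exhibit a set $Z$ of jet coordinates such that
\[
Z\text{ is algebraically independent over }\A,\qquad \F=\K(Z).
\]
These two facts force $\K=\A$. No finiteness or orbit-separation theorem is used, and no third-order invariant is computed.

The formulas for $\g$, the invariants and the derivations come from \cite{KS}, as does the idea of using the structure functions of an invariant coframe. Everything we need about them is proved here. Our coframe comes from the null planes of the Lax pair \cite{DFK,KS}, with the spectral parameter set equal to $u_{xy}/u_{xx}$. Recovering structure functions from the derivatives of one invariant is the commutator trick of Olver \cite{O} and Hubert-Olver \cite{HO}. The set $Z$ plays the role of the coordinates normalized by a cross-section in the method of moving frames \cite{OP,HK}. In general that method produces an algebraic extension of $\A$, see \cite{K}; the equality $\F=\K(Z)$ gives rational generation at once.

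Section \ref{S1} introduces the objects and checks their invariance. Section \ref{S2} proves the theorem and then counts the invariants of each order. Appendix \ref{SA} verifies that the listed vector fields are exactly the point symmetries of $\E$, so that no result of \cite{KS} is assumed.

\section{The modified Manakov-Santini system and its symmetry}\label{S1}

In this section we fix notation and construct an invariant coframe on $\E$.

\subsection{Setup of the problem}

Let $M=\R^3(t,x,y)$ and $E=M\times\R^2(u,v)$. Denote the total derivatives by $D_t,D_x,D_y$, and put
\[
T=D_t+uD_y+vD_x,\qquad p=u_x,\quad q=u_{xx},\quad r=u_{xy},\quad \lambda=r/q.
\]
The system $\E$ is
\begin{equation}\label{MS}
\begin{aligned}
F_1&=Tp-u_{yy}+p(u_y+v_x)=0,\\
F_2&=Tv_x-v_{yy}+v_x^2+2u_yv_x-pv_y=0.
\end{aligned}
\end{equation}
It is solved for $u_{yy},v_{yy}$. Hence its prolongation $\E_k$ to $k$-jets is an affine space of dimension $3+2(k+1)^2$. Its \emph{internal coordinates} are $t,x,y$ and the derivatives of $u,v$ of order $\le k$ with at most one $y$-differentiation.

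Let $\F_k$ be the field of rational functions on $\E_k$, and let $\F=\bigcup\F_k$. All differential forms below are horizontal, and $d$ is the horizontal differential: $df=D_tf\,dt+D_xf\,dx+D_yf\,dy$.

\subsection{Symmetries and their prolongation}

Let $a,b,c,e,\tau$ be arbitrary functions of $t$, and put $\mu=c+2y\dot e$. The Lie algebra $\g$ of point symmetries of $\E$ (see Appendix \ref{SA}) consists of the vector fields $X$ on $E$ with components
\begin{equation}\label{X}
\begin{gathered}
Xt=2\tau,\qquad Xx=a+yc+2xe+y^2\dot e,\qquad Xy=b+y(e+\dot\tau),\\
Xu=D_t(Xy)-2\mu+(e-\dot\tau)u,\\
Xv=D_t(Xx)+\mu u+2(e-\dot\tau)v.
\end{gathered}
\end{equation}
This is $X_1(a)+X_2(b)+X_3(c)+X_4(2\tau)+X_5(e)$ in the notation of \cite{KS}. The prolongation, also denoted by $X$, is determined by
\begin{equation}\label{prol}
\begin{gathered}
{}[X,D_x]=-2eD_x,\qquad [X,D_y]=-(e+\dot\tau)D_y-\mu D_x,\\
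[X,D_t]=-2\dot\tau D_t-D_t(Xx)D_x-D_t(Xy)D_y.
\end{gathered}
\end{equation}
Each of the following formulas takes one application of \eqref{prol} to an earlier one:
\begin{equation}\label{table}
\begin{aligned}
Xp&=-(e+\dot\tau)p,\\
Xq&=-(3e+\dot\tau)q,\\
Xr&=-2(e+\dot\tau)r-\mu q,\\
Xu_y&=\ddot\tau-3\dot e-\mu p-2\dot\tau u_y,\\
Xv_x&=2\dot e+\mu p-2\dot\tau v_x,\\
Xv_y&=T\mu+\mu(u_y-v_x)+(e-3\dot\tau)v_y,\\
Xu_{yy}&=-2\dot ep-2\mu r-(e+3\dot\tau)u_{yy}.
\end{aligned}
\end{equation}

The field of rational differential invariants is
\[
\A=\{f\in\F: Xf=0\text{ for all }X\in\g\}.
\]
One gets the same field by requiring rationality only along the fibers of $\E_k\to E$, as in \cite{KL}. Indeed, the flows of $t\partial_x+\partial_v$, $t\partial_y+\partial_u$, $\partial_t$, $\partial_x$, $\partial_y\in\g$ move any jet into a prescribed fiber by a polynomial map.

\subsection{Invariant coframe and invariant derivations}

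With $N=u_{yy}+pv_x$, the generators of \cite{KS} are
\begin{gather*}
I_2=\frac{qN+p^2r-r^2}{p^4},\qquad
\nabla_1=\frac pqD_x,\qquad \nabla_2=\frac{\lambda D_x-D_y}{p},\\
\nabla_3=\frac{qT+ND_x+(p^2-2r)D_y}{p^3}.
\end{gather*}
Eliminating $u_{yy}$ by $F_1=0$, we get in internal coordinates
\begin{equation}\label{I2}
p^4I_2=q\,(u_{tx}+ur+vq+pu_y+2pv_x)+p^2r-r^2.
\end{equation}
We use the one-forms
\[
\eta=(dx-v\,dt)+\lambda(dy-u\,dt)+\lambda^2dt,\qquad
\zeta=(dy-u\,dt)+2\lambda\,dt,
\]
and the coframe
\[
\theta^1=\frac qp\,\eta,\qquad \theta^2=p\,\zeta,\qquad \theta^3=\frac{p^3}q\,dt.
\]
Its values on $\nabla_1,\nabla_2,\nabla_3$ are $(1,0,0)$, $(0,-1,0)$, $(I_2,1,1)$, respectively. Therefore
\begin{equation}\label{df}
df=(\nabla_1f)\,\theta^1-(\nabla_2f)\,\theta^2+(\nabla_3f+\nabla_2f-I_2\nabla_1f)\,\theta^3.
\end{equation}

\begin{proposition}\label{Pinv}
The function $I_2$, the forms $\theta^i$ and the derivations $\nabla_j$ are $\g$-invariant.
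\end{proposition}

\begin{proof}
By \eqref{table}, $XN=-(e+3\dot\tau)N+\mu(p^2-2r)$. Hence $X$ multiplies both $qN+p^2r-r^2$ and $p^4$ by $-4(e+\dot\tau)$, and $XI_2=0$.

From \eqref{X} we have $L_Xdt=2\dot\tau\,dt$ and
\begin{align*}
L_X(dy-u\,dt)&=(e+\dot\tau)(dy-u\,dt)+2\mu\,dt,\\
L_X(dx-v\,dt)&=2e(dx-v\,dt)+\mu(dy-u\,dt).
\end{align*}
Since $X\lambda=(e-\dot\tau)\lambda-\mu$, it follows that $L_X\eta=2e\eta$ and $L_X\zeta=(e+\dot\tau)\zeta$. The factors $q/p$, $p$, $p^3/q$ have the opposite weights $-2e$, $-(e+\dot\tau)$, $-2\dot\tau$, so $L_X\theta^i=0$. Finally, $[X,\nabla_j]=0$ because all $\theta^i(\nabla_j)$ are invariants.
\end{proof}

Let $\K$ be the smallest subfield of $\F$ that contains $\R$ and $I_2$ and is stable under $\nabla_1,\nabla_2,\nabla_3$. By Proposition \ref{Pinv}, $\K\subset\A$.

\section{Differential invariants of $\E$}\label{S2}

In this section we prove that $\K=\A$. Consider the following sets of internal coordinates:
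\[
W=\{u,v,u_y,v_x,v_y\},\qquad
Z=\{t,x,y,p,q,r\}\cup\{D_t^jz: z\in W,\ j\ge0\}.
\]

\subsection{Coordinates along the orbits}

The first step is a triangularity argument, similar to the orbit count in \cite{KS}.

\begin{proposition}\label{Pind}
The set $Z$ is algebraically independent over $\A$.
\end{proposition}

\begin{proof}
Fix $n$, and let $Z'\subset Z$ consist of $t,x,y,p,q,r$ and the $D_t^jz$ with $z\in W$, $j<n$. It has $5n+6$ elements, and we choose as many fields in $\g$. For each $m=0,\dots,n$, take the five fields for which $\tau(0)=0$, one of $a,b,c,e,\dot\tau$ equals $t^m/m!$, and the other four vanish. Add $\partial_t$ to the group $m=0$.

We evaluate the square matrix $(Xz)_{z\in Z'}$ at the point where $p=q=1$ and all other internal coordinates vanish. There
\[
X(t,x,y,p,q,r)=(2\tau,\ a,\ b,\ -e-\dot\tau,\ -3e-\dot\tau,\ -c).
\]
This gives an invertible block for the group $m=0$, and zero for $m\ge1$.

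Let $m\ge1$ and $j<m$. The $t$-derivatives of $Xt,Xx,Xy$ up to order $j$ vanish at our point, so \eqref{prol} gives $X(D_t^jz)=D_t^j(Xz)$ there. Modulo multiples of $x,y$ and of the undifferentiated functions $a,b,c,e,\dot\tau$, formulas \eqref{X} and \eqref{table} read
\[
X(u,v,u_y,v_x,v_y)\equiv(\dot b,\ \dot a,\ \ddot\tau-3\dot e,\ 2\dot e,\ \dot c+2u\dot e).
\]
Thus the group $m$ gives zero on $D_t^jW$ for $j<m-1$, and an invertible block on $D_t^{m-1}W$. The matrix is block triangular at this point, and its determinant is a nonzero polynomial.

Consequently, $\F$-linear combinations of the chosen fields give derivations $\delta_z$ of $\F$, $z\in Z'$, such that $\delta_zz=1$ and $\delta_z$ kills $\A$ and $Z'\setminus\{z\}$. Applying them to a nontrivial polynomial relation among $Z'$ over $\A$ of least degree would give one of smaller degree. So there is no such relation.
\end{proof}

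\subsection{Structure functions}

The commutator trick requires three independent functions in $\K$. We find them by looking at the highest derivatives.

\begin{proposition}\label{Pstr}
The coefficients of $d\theta^i$ in the basis $\theta^j\wedge\theta^l$ belong to $\K$.
\end{proposition}

\begin{proof}
Suppose that $Y=AD_t+BD_x+CD_y$, with $A,B,C\in\F$, kills $\K$. Choose $m$ with $A,B,C\in\F_{m+2}$, and let $f=\nabla_1^mI_2$. By \eqref{I2}, $f$ has order $m+2$, and the only internal coordinates of that order it can involve are $u_{tx^{m+1}}$, $u_{x^{m+1}y}$, $u_{x^{m+2}}$. Its derivative with respect to the first is $(p/q)^mq/p^4\ne0$.

Consider the coordinates of order $m+3$ in $Yf=0$, recalling that
\[
u_{x^{m+1}yy}=u_{tx^{m+2}}+u\,u_{x^{m+2}y}+v\,u_{x^{m+3}}+\text{lower order terms}.
\]
The coordinate $u_{t^2x^{m+1}}$ occurs in $D_tf$ but not in $D_xf$ or $D_yf$, so $A=0$. Next, $u_{tx^{m+1}y}$ occurs in $D_yf$ but not in $D_xf$, so $C=0$. Finally $D_xf\ne0$, so $B=0$.

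Hence there are $f_1,f_2,f_3\in\K$ with $df_1\wedge df_2\wedge df_3\ne0$. By \eqref{df}, the differential of any element of $\K$ is a $\K$-linear combination of the $\theta^i$. Inverting a matrix over $\K$, we get $\theta^i=\sum_j k^i_j\,df_j$ with $k^i_j\in\K$. Then $d\theta^i=\sum_j dk^i_j\wedge df_j$ has coefficients in $\K$.
\end{proof}

\subsection{Generators of the field of invariants}

We now recover all jet coordinates from $\K$ and $Z$.

\begin{proposition}\label{Pgen}
$\F=\K(Z)$.
\end{proposition}

\begin{proof}
Put $\LL=\K(Z)$. It contains $t,x,y,u,v$, so it suffices to show that $\LL$ is stable under total derivatives. Say that a form is \emph{over $\LL$} if its coefficients with respect to $dt,dx,dy$ lie in $\LL$.

The forms $du,dv,\eta,\zeta,\theta^i$ are over $\LL$ by the definition of $Z$. By \eqref{df} and Proposition \ref{Pstr}, so are $df$ for $f\in\K$, and $d\theta^i$. Formula \eqref{I2} gives $u_{tx}\in\LL$. Hence $dp$ is over $\LL$, and $u_{yy}\in\LL$ by $F_1=0$.

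We have
\[
d\eta=d\lambda\wedge\zeta-(dv+\lambda\,du)\wedge dt,\qquad d\zeta=(2\,d\lambda-du)\wedge dt.
\]
Thus, modulo forms over $\LL$, the relations $d\theta^3\equiv d\theta^2\equiv d\theta^1\equiv0$ become
\begin{equation}\label{key}
dq\wedge dt\equiv0,\qquad d\lambda\wedge dt\equiv0,\qquad dq\wedge\eta+q\,d\lambda\wedge\zeta\equiv0.
\end{equation}
The first two say that the $x$- and $y$-derivatives of $q$ and $\lambda$ lie in $\LL$. The third then reduces to $dt\wedge(q_t\,dx+r_t\,dy)\equiv0$. So $dq$ and $dr$ are over $\LL$.

Now solve \eqref{I2} for $v_x$. This expresses $v_x$ rationally through $I_2,u,v,p,q,r$, whose differentials are over $\LL$, and through $u_{tx},u_y$, whose $x$- and $y$-derivatives are $q_t,r_t,r,u_{yy}\in\LL$. Therefore $v_{xx},v_{xy}\in\LL$, and $v_{yy}\in\LL$ by $F_2=0$.

We have shown that all three total derivatives map $\K$, $W$ and $t,x,y,p,q,r$ into $\LL$. By the definition of $Z$, it follows that $D_t\LL\subset\LL$. For the remaining generators we then get $D_xD_t^jz=D_t^jD_xz\in\LL$, $z\in W$, and likewise for $D_y$.
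\end{proof}

\begin{theorem}[Kruglikov-Schneider]\label{Tmain}
$\A=\K$. That is, every rational differential invariant of $\g$ on $\E$ is a rational function of $I_2$ and its iterated derivatives by $\nabla_1,\nabla_2,\nabla_3$.
\end{theorem}

\begin{proof}
Let $f\in\A$. By Proposition \ref{Pgen}, $f=R(Z)/S(Z)$ for polynomials $R$ and $S\ne0$ with coefficients in $\K$. The polynomial $R-fS$ has coefficients in $\A$ and vanishes at $Z$, so it is zero by Proposition \ref{Pind}. Thus $f$ is the ratio of a coefficient of $R$ to a nonzero coefficient of $S$, and $f\in\K$.
\end{proof}

\subsection{Poincar\'e function}

Keeping track of orders, we also recover the count in \cite{KS}. Put $\A_k=\A\cap\F_k$, and let $h_k$ be the transcendence degree of $\A_k$ over $\A_{k-1}$, with $\A_{-1}=\R$.

\begin{corollary}
We have $\A_1=\R$, and for $k\ge2$ the field $\A_k$ has transcendence degree $2k^2-k-3$ over $\R$. Hence $h_2=3$, $h_k=4k-3$ for $k>2$, and
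\[
\sum_{k\ge0}h_ks^k=\frac{(3+3s-2s^2)s^2}{(1-s)^2}.
\]
\end{corollary}

\begin{proof}
Put $Z_k=Z\cap\F_k$ and $\LL_k=\A_k(Z_k)$. Since $\F_1=\R(Z_1)$, Proposition \ref{Pind} gives $\A_1=\R$. For $k\ge2$ we have $|Z_k|=5k+8$ and $\dim\E_k-|Z_k|=2k^2-k-3$. By the same proposition, it suffices to prove $\F_k=\LL_k$.

From \eqref{prol} and \eqref{table},
\begin{align*}
Xv_{xx}&=\mu q-2(e+\dot\tau)v_{xx},\\
Xv_{xy}&=2\dot ep+\mu(r-v_{xx})-(e+3\dot\tau)v_{xy}.
\end{align*}
So the functions
\[
I_1=\frac{r+v_{xx}}{p^2},\qquad J=\frac{q(u_{yy}+v_{xy})-r(r+v_{xx})}{p^4}
\]
are invariants; in the notation of \cite{KS}, $J=I_2+I_3-I_1$. The only internal coordinates on $\E_2$ outside $Z$ are $u_{tx},v_{xx},v_{xy}$. They are recovered successively from $I_2,I_1,J$, whence $\F_2=\LL_2$.

Assume $\F_k=\LL_k$. We must show that total derivatives map $\A_k$ and $Z_k$ into $\LL_{k+1}$. For $\A_k$ this follows from \eqref{df}. For $t,x,y,p$ and $W$, the derivatives lie in $\F_2$. The structure functions lie in $\A_3$, so \eqref{key} holds modulo forms over $\LL_3$, which settles $q$ and $r$. It follows that $D_t\F_k\subset\LL_{k+1}$. The remaining derivatives $D_xD_t^jz$ and $D_yD_t^jz$, with $z\in W$, $j\ge1$ and $D_t^jz\in Z_k$, belong to $D_t\F_k$.
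\end{proof}

\appendix
\section{Point symmetries of $\E$}\label{SA}

The following is \cite[Theorem 1]{KS}. We include a proof by hand.

\begin{theorem}
The infinitesimal point symmetries of $\E$ are locally exactly the vector fields \eqref{X}.
\end{theorem}

\begin{proof}
For a field \eqref{X}, formulas \eqref{prol} give $[X,T]=-2\dot\tau T-2\mu D_y$. Put $G=v_x^2+2u_yv_x-pv_y$. Then \eqref{table} yields
\begin{align*}
X(Tp)&=-(e+3\dot\tau)Tp-(\dot e+\ddot\tau)p-2\mu r,\\
X(Tv_x)&=-4\dot\tau\,Tv_x+2\ddot e+p\,T\mu+\mu\,Tp-2\ddot\tau v_x-2\mu v_{xy},\\
Xv_{yy}&=-4\dot\tau v_{yy}+2\ddot e+2\dot e(2u_y-v_x)+\mu(u_{yy}-2v_{xy}),\\
XG&=-4\dot\tau G+2\dot e(2u_y-v_x)+2\ddot\tau v_x-p\,T\mu+\mu p(u_y+v_x).
\end{align*}
Adding up, $XF_1=-(e+3\dot\tau)F_1$ and $XF_2=-4\dot\tau F_2+\mu F_1$. So $X$ is a symmetry.

Conversely, let $X$ be a point symmetry, and let $V=\alpha\partial_t+\beta\partial_x+\gamma\partial_y$ be its part along $M$. The symbol of \eqref{MS} is the identity matrix times the quadratic form $\xi_x(\xi_t+u\xi_y+v\xi_x)-\xi_y^2$, which is dual to the metric $g$ in \eqref{shape}. A symmetry preserves the characteristic cone, so $L_Xg=\chi g$ for a function $\chi$ on jets. Here $L_Xdt=d\alpha$, and so on, with $d$ horizontal.

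The part of $L_Xg$ containing first derivatives of $u,v$ is
\[
2\,du\cdot g(V_u,\cdot)+2\,dv\cdot g(V_v,\cdot).
\]
The covectors $du,dv$ are arbitrary, and a product of two covectors cannot be a nonzero multiple of $g$, which has rank three. Hence $V_u=V_v=0$.

The coefficients of $dx^2$, $dx\,dy$, $dy^2$, $dt\,dx$ in $L_Xg=\chi g$ now give
\[
\alpha_x=0,\qquad \gamma_x=2\alpha_y,\qquad \chi=2\gamma_y-2u\alpha_y=\alpha_t+\beta_x+u\alpha_y.
\]
Thus $\alpha=\alpha(t)$ and $\gamma=\gamma(t,y)$. After subtracting a field \eqref{X}, we may assume $\alpha=0$, so that $\beta_x=2\gamma_y$. The coefficients of $dt\,dy$ and $dt^2$ give
\[
Xu=\gamma_t-2\beta_y+u\gamma_y,\qquad Xv=\beta_t+u\beta_y+2v\gamma_y.
\]
Prolonging, we obtain $[X,T]=-2\beta_yD_y$ and
\begin{gather*}
Xp=-4\gamma_{yy}-\gamma_yp,\qquad Xv_x=2T\gamma_y+\beta_yp,\\
Xu_y=T\gamma_y-2\beta_{yy}-\beta_yp,\\
Xu_{yy}=T\gamma_{yy}-2\beta_{yyy}+\gamma_{yy}u_y-\beta_{yy}p-2\beta_yr-\gamma_yu_{yy}.
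\end{gather*}
Therefore
\[
XF_1+\gamma_yF_1=-\gamma_{yy}(5u_y+4v_x)+(2T\gamma_y-\beta_{yy})p+2\beta_{yyy}-5T\gamma_{yy}.
\]
The right-hand side has order one and vanishes on $\E_2$, so it vanishes identically. This gives $\gamma_{yy}=0$ and $\beta_{yy}=2\gamma_{ty}$. Hence $\gamma=b+ye$ and $\beta=a+yc+2xe+y^2\dot e$ for some functions $a,b,c,e$ of $t$, and $X$ has the form \eqref{X}.
\end{proof}

\end{document}
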